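\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Green functions and averaging]
{Continuity of Green functions with hypersurface poles by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32U35, 32U05}
\keywords{Pluricomplex Green function, complex hypersurface, inward deformation, Perron--Bremermann envelope, B-regular domain}

\begin{abstract}
Let $f$ be holomorphic near the closure of a domain $\Omega\Subset\C^n$, and let $A$ be its divisor in $\Omega$. Dao, Nguyen and Tran proved by gluing analytic discs that, in the presence of a sectorial inward deformation, the desingularized Green function $\widetilde G_A$ is the limit off $A$ of its canonical bounded envelopes, and that $G_{A,\Omega}$ is continuous if $\Omega$ is also B-regular. We give a short proof based on the mean value inequality and an average of finitely many deformed copies of $\widetilde G_A$. It needs neither reducedness of the divisor nor a condition at its singular points, and it gives convergence on $A$ as well.
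\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Throughout, $\Omega\Subset\C^n$ is a domain, $f\not\equiv0$ is holomorphic on a connected neighborhood of $\overline\Omega$, and $A=(f)|_\Omega$ is its divisor. Multiplicities are allowed. The Green function of L\'arusson and Sigurdsson \cite{LS99} is
\begin{equation}\label{eq:G}
 G_{A,\Omega}:=\sup\{v\in\PSH(\Omega):v\le0,\ \nu_v\ge\nu_{\log|f|}\},
\end{equation}
where $\nu$ denotes the Lelong number. It does not change when $f$ is rescaled, so we assume $|f|\le1$ on $\overline\Omega$. By \cite[Proposition~3.2]{LS99}, the function $G_{A,\Omega}-\log|f|$ extends from $\Omega\setminus A$ to a plurisubharmonic function $\widetilde G_A$ on $\Omega$. Put
\[
 \phi:=-\log|f|,\qquad \phi_j:=\min\{\phi,j\},\qquad
 v_j:=\sup\{v\in\PSH(\Omega):v\le\phi_j\}.
\]

The continuity problem for $G_{A,\Omega}$ leads to the question whether $v_j$ tends to $\widetilde G_A$. An identification of this kind is the step left unjustified in \cite[Theorem~3.9]{LS99}; see \cite{LSerr}. Nguyen \cite{Dieu05} used Hartogs hulls and radial dilations to prove continuity for certain unions of hyperplanes. Nilsson and Wikstr\"om \cite{NW21} and Nilsson \cite{Nilsson22} treated envelopes of unbounded obstacles under a tameness condition, which $-\log|z_1|$ already violates on the ball. Dao and Nguyen \cite{DN26} give a further continuity criterion for such envelopes, in terms of deformations and barriers.

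The closest work is that of Dao, Nguyen and Tran \cite{DNT26}. Their main theorem answers the question off $A$ for reduced divisors that admit a sectorial inward deformation. The proof starts from Poletsky's disc formula and modifies almost extremal discs by Weierstrass preparation, root distribution, Cartan gluing and Rouch\'e's theorem. Interior, regular boundary and singular boundary points of the divisor each need their own construction. Our purpose is to prove that theorem without any of these tools.

Recall that $\Omega$ is \emph{B-regular} \cite{Sibony87} if each $\psi\in C(\partial\Omega)$ has an extension in $\PSH(\Omega)\cap C(\overline\Omega)$. The Perron--Bremermann envelope $PB_\psi$ is the supremum of the functions in $\PSH(\Omega)$ whose upper limits on $\partial\Omega$ do not exceed $\psi$. As in \cite{DNT26}, $\Omega$ is \emph{convexifiable} if it is the image of a bounded convex domain under a biholomorphism between neighborhoods of the closures.

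We begin with a geometric consequence of the main theorem. For B-regular domains and reduced divisors, the continuity of $G_{A,\Omega}$ in it is due to \cite[Theorem~1.2]{DNT26}.

\begin{theorem}\label{thm:convex}
If $\Omega$ is convexifiable, then $v_j\nearrow\widetilde G_A$ on $\Omega$, the function $\widetilde G_A$ is continuous on $\Omega$, and $G_{A,\Omega}\in C(\Omega,[-\infty,0])$.
\end{theorem}

The general hypothesis is a weakened form of \cite[Definition~1.4]{DNT26}.

\begin{definition}\label{def:inward}
An \emph{inward deformation} of $(\Omega,A)$ consists of open sets $U\supset\overline\Omega$ and $V\supset\{f=0\}\cap\partial\Omega$, constants $t_0,c,C>0$, and a holomorphic map $(z,\tau)\mapsto S_\tau(z)$ from $U\times\{|\tau|<t_0\}$ to $\C^n$, such that $S_0=\mathrm{id}$ and, for real $\tau\in(0,t_0)$,
\begin{align}
 S_\tau(\Omega)&\subset\Omega,\label{eq:self}\\
 |S_\tau(z)-z|&\le C|\tau|\qquad(z\in\overline\Omega),\label{eq:move}\\
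 \dist(S_\tau(z),\partial\Omega)&\ge c|\tau|\qquad(z\in V\cap\overline\Omega).\label{eq:depth}
\end{align}
\end{definition}

A \emph{sectorial inward deformation} (SID) in the sense of \cite{DNT26} satisfies two more requirements. First, \eqref{eq:self}--\eqref{eq:depth} hold on a whole sector $\{0<|\tau|<t_0,\ |\arg\tau|<\theta\}$. Second, $\tau\mapsto f(S_\tau(p))$ does not vanish identically for any singular point $p\in\partial\Omega$ of $\{f=0\}$. In particular, every SID is an inward deformation.

\begin{theorem}\label{thm:main}
Suppose that $(\Omega,A)$ admits an inward deformation. Then
\begin{equation}\label{eq:limit}
 v_j\nearrow\widetilde G_A\quad\text{at every point of }\Omega,
\end{equation}
and consequently $(\sup_jv_j)^*=\widetilde G_A$. If $\Omega$ is also B-regular, then $v_j=PB_{\phi_j}$, the function $\widetilde G_A$ is continuous on $\Omega$, and $G_{A,\Omega}\in C(\Omega,[-\infty,0])$.
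\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains the main theorem \cite[Theorem~1.7]{DNT26}, which assumes a reduced divisor and an SID and gives \eqref{eq:limit} on $\Omega\setminus A$. It also rules out the defect on $A$ left open in \cite[Remark~1.12]{DNT26}. Such defects do occur for other unbounded obstacles, even on B-regular domains \cite{Wik26}.
\end{remark}

The idea is as follows. Each function $\widetilde G_A\circ S_t$ is bounded, and it lies below $\phi+\eps$ except in a band between two level sets of $\phi$. In that band it is at most $K(1+\phi)$, with $K$ independent of $t$. The bands move toward $\{f=0\}$ as $t\to0$, so we can choose $N$ parameters whose bands are disjoint. Averaging the corresponding functions replaces $K$ by $K/N$.

Approximation by composing with inward maps is a standard device; see \cite{Dieu05,Wik01} for dilations. Choosing the parameter so that the value at a given point is almost preserved is taken from \cite[Lemma~5.5]{DNT26}. Averaging errors with disjoint supports is the classical gliding hump argument, familiar from the weak Banach--Saks property of $c_0$. A related sum over a sparse sequence of levels appears in \cite[Section~3]{NW21}. Our contribution is the observation that the mean value inequality supplies the uniform bound which this argument requires.

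\subsection{Bounded truncations}

Besides the extension property that defines $\widetilde G_A$, we quote two classical facts.
\begin{enumerate}
\item[(F1)] A segment is not thin at its endpoint: if $h$ is subharmonic near $0\in\C$, then $\limsup_{t\downarrow0}h(t)=h(0)$ \cite[Theorem~3.8.3]{Ransford}.
\item[(F2)] If $\Omega$ is B-regular and $\psi\in C(\partial\Omega)$, then $PB_\psi\in\PSH(\Omega)\cap C(\overline\Omega)$ and $PB_\psi=\psi$ on $\partial\Omega$ \cite{Sibony87,Walsh68}.
\end{enumerate}
The next statement is standard (compare \cite[Section~1.1]{DNT26}), and we include its proof.

\begin{proposition}\label{prop:trunc}
The functions $v_j$ are plurisubharmonic, and
\[
 0\le v_j\le v_{j+1}\le\widetilde G_A\le\phi\quad\text{on }\Omega.
\]
If $\Omega$ is B-regular, then $v_j=PB_{\phi_j}$, so $v_j$ is continuous.
\end{proposition}

\begin{proof}
Since $\phi_j$ is continuous, $v_j^*\le\phi_j$, and so $v_j=v_j^*\in\PSH(\Omega)$. The first two inequalities are clear, and the last one says that $G_{A,\Omega}\le0$. The function $v_j+\log|f|$ is a competitor in \eqref{eq:G}. Hence $v_j\le\widetilde G_A$ off $A$, and then everywhere, because both sides are plurisubharmonic and $A$ has measure zero.

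Let $\Omega$ be B-regular. The upper limits of $v_j$ on $\partial\Omega$ do not exceed $\phi_j$, so $v_j\le PB_{\phi_j}$. By (F2), the plurisubharmonic function $PB_{\phi_j}+\max\{\log|f|,-j\}$ tends to $0$ at $\partial\Omega$. The maximum principle gives $PB_{\phi_j}\le\phi_j$, that is, $PB_{\phi_j}\le v_j$.
\end{proof}

\section{The convex model}

This section deduces Theorem~\ref{thm:convex} from Theorem~\ref{thm:main} and is not used in the proof of the latter. B-regularity is replaced by a version of Walsh's translation argument \cite{Walsh68}.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
All the functions involved are biholomorphically invariant, so we may assume that $\Omega$ is convex and contains $\{|z|<d\}$ for some $d>0$. Then
\[
 (1-t)z+b\in\Omega\qquad(z\in\overline\Omega,\ 0<t<1,\ |b|<td).
\]
Thus $S_\tau(z)=(1-\tau)z$ is an inward deformation, and \eqref{eq:limit} holds.

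Fix $j$, $p\in\Omega$ and $\eps>0$. By (F1) and the uniform continuity of $\phi_j$, there is $t\in(0,1)$ such that $v_j((1-t)p)>v_j(p)-\eps$ and
\[
 \phi_j((1-t)z+b)\le\phi_j(z)+\eps\qquad(z\in\Omega,\ |b|<td).
\]
By the definition of $v_j$, it follows that $v_j((1-t)z+b)-\eps\le v_j(z)$ for the same $z$ and $b$. For $z\in\Omega$ with $|z-p|<td$, the choice $b=(1-t)(p-z)$ gives $v_j(z)>v_j(p)-2\eps$. So each $v_j$ is lower semicontinuous, and hence so is $\widetilde G_A=\sup_jv_j$. Being plurisubharmonic, $\widetilde G_A$ is continuous, and $G_{A,\Omega}=\widetilde G_A+\log|f|$ is continuous in the extended sense.
\end{proof}

\section{Inward deformations and averaging}

Fix an inward deformation and write
\[
 u:=\widetilde G_A,\qquad u_t:=u\circ S_t\quad(0<t<t_0).
\]
By \eqref{eq:self}, $u_t\in\PSH(\Omega)$. We denote closed balls by $B(a,r)$, Lebesgue measure by $\lambda$, and the volume of a ball of radius $r$ by $\omega_r$. Decreasing $c$, we may assume that \eqref{eq:depth} is strict.

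\begin{lemma}\label{lem:bounds}
Put $K:=(1+C/c)^{2n}$.
\begin{enumerate}
\item[(a)] Given $R\ge0$ and $\eps>0$, we have $u_t\le\phi+\eps$ on $\Omega\cap\{\phi\le R\}$ for all sufficiently small $t>0$.
\item[(b)] For all sufficiently small $t>0$, the function $u_t$ is bounded above on $\Omega$ and satisfies $u_t\le K(1+\phi)$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:move}, $f\circ S_t\to f$ uniformly on $\Omega$. For small $t$ we therefore have $|f\circ S_t|\ge e^{-\eps}|f|$ wherever $|f|\ge e^{-R}$. At such points $u_t\le\phi\circ S_t\le\phi+\eps$.

(b) Since $f$ has no zero on the compact set $\partial\Omega\setminus V$, there is $M>0$ with $\phi<M$ on that set. Then
\[
 L:=\{z\in\overline\Omega\setminus V:\phi(z)\ge M\}
\]
is a compact subset of $\Omega$. Choose $0<\delta<\dist(L,\partial\Omega)$ such that $1+\phi$ is nonnegative and superharmonic on the $\delta$-neighborhood of $\overline\Omega$. Let $t$ be so small that $(C+c)t<\delta$ and that (a) holds with $R=M$ and $\eps=1$. Let $z\in\Omega$.

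If $\phi(z)\le M$, then $u_t(z)\le1+\phi(z)\le1+M$.

If $\phi(z)>M$, then $z\in V$ or $z\in L$. By \eqref{eq:move}, the ball $B:=B(S_t(z),ct)$ lies in $B':=B(z,(C+c)t)$. It also lies in $\Omega$: by \eqref{eq:depth} if $z\in V$, and by the choice of $\delta$ if $z\in L$. We now use, in turn, that $u\le\phi$ is subharmonic, that $1+\phi\ge0$ on $B'$, and that $1+\phi$ is superharmonic:
\[
 u_t(z)\le\frac1{\omega_{ct}}\int_B\phi\,d\lambda
 \le\frac1{\omega_{ct}}\int_{B'}(1+\phi)\,d\lambda
 \le\frac{\omega_{(C+c)t}}{\omega_{ct}}\,(1+\phi(z))=K(1+\phi(z)).
\]
The first inequality also gives $u_t(z)\le\omega_{ct}^{-1}\int_\Omega\phi\,d\lambda$. This bound is independent of $z$, and it is finite because $\log|f|$ is locally integrable near $\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $p\in\Omega$, possibly on $A$. Fix also $\eps>0$ and an integer $N\ge K/\eps$. The function $\tau\mapsto u(S_\tau(p))$ is subharmonic and finite near $0$. By (F1), there are arbitrarily small $t>0$ with
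\begin{equation}\label{eq:center}
 u_t(p)>u(p)-\eps.
\end{equation}

\smallskip
\noindent\emph{Step 1: The errors are placed in disjoint bands.}
Put $R_0:=0$. For $k=1,\dots,N$ in turn, choose $t_k>0$ satisfying \eqref{eq:center} and so small that Lemma~\ref{lem:bounds}(b) applies and, by Lemma~\ref{lem:bounds}(a),
\[
 u_{t_k}\le\phi+\eps\quad\text{on }\Omega\cap\{\phi\le R_{k-1}\}.
\]
Then choose a number $R_k>R_{k-1}$ with $u_{t_k}\le R_k$ on $\Omega$. Where $\phi\ge R_k$ we have $u_{t_k}\le\phi$. Hence
\[
 u_{t_k}\le\phi+\eps\quad\text{outside}\quad
 E_k:=\{z\in\Omega:R_{k-1}<\phi(z)<R_k\},
\]
and the sets $E_1,\dots,E_N$ are pairwise disjoint.

\smallskip
\noindent\emph{Step 2: The average is a bounded competitor.}
Let
\[
 w:=\frac1N\sum_{k=1}^Nu_{t_k}\in\PSH(\Omega).
\]
At any point of $\Omega$, at most one term exceeds $\phi+\eps$, and that term is at most $K(1+\phi)$. Since $\phi\ge0$,
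\[
 w\le\phi+\eps+\frac KN(1+\phi)\le(1+\eps)\phi+2\eps.
\]
Also $w\le R_N$. Thus $(w-2\eps)/(1+\eps)$ is a plurisubharmonic minorant of $\phi_j$ for every $j\ge R_N$. By \eqref{eq:center},
\[
 v_j(p)\ge\frac{w(p)-2\eps}{1+\eps}\ge\frac{u(p)-3\eps}{1+\eps}
 \qquad(j\ge R_N).
\]
Since $\eps$ is arbitrary and $v_j\le v_{j+1}\le u$, this proves \eqref{eq:limit}. As $u$ is upper semicontinuous, $(\sup_jv_j)^*=u$.

\smallskip
\noindent\emph{Step 3: B-regularity gives continuity.}
If $\Omega$ is B-regular, then $v_j=PB_{\phi_j}$ is continuous by Proposition~\ref{prop:trunc}. The real-valued upper semicontinuous function $u=\sup_jv_j$ is then also lower semicontinuous. Therefore $u\in C(\Omega)$, and $G_{A,\Omega}=u+\log|f|$ belongs to $C(\Omega,[-\infty,0])$.
\end{proof}

\begin{remark}
For an SID, even (F1) can be avoided. The argument above works unchanged for parameters $\tau$ in the sector, with $|\tau|$ in place of $t$ in the radii. It remains to find arbitrarily small such $\tau$ for which $h(\tau):=u(S_\tau(p))$ exceeds $h(0)-\eps$. If there were none, the mean value inequality on small circles would give
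\[
 h(0)\le\frac\theta\pi\,(h(0)-\eps)+\Bigl(1-\frac\theta\pi\Bigr)\max_{|\tau|=r}h(\tau).
\]
As $r\to0$, this contradicts the upper semicontinuity of $h$. This is the argument of \cite[Lemma~5.5]{DNT26}.
\end{remark}

\section*{Open questions}

\begin{enumerate}
\item It is asked in \cite{DNT26} whether $G_{A,\Omega}$ is continuous on every B-regular domain, or at least on every strongly pseudoconvex one. We do not answer this. The deformation enters our proof only to produce plurisubharmonic functions $u_t$ that satisfy Lemma~\ref{lem:bounds} and \eqref{eq:center}. Can such functions be built from local translations?
\item On a B-regular domain, Dini's theorem makes the convergence in \eqref{eq:limit} locally uniform. What is its rate, for instance on the ball?
\end{enumerate}

\end{document}
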